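\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\bbC{\mathbb C}
\def\bbP{\mathbb P}
\def\bbT{\mathbb T}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\lmax{\lambda_{\max}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Sharp Rigidity for the Toeplitz Matrix Algebra]
{Sharp Rigidity for Isometric Embeddings of the Toeplitz Matrix Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cA$ be the algebra of $n\times n$ upper-triangular Toeplitz matrices, $n\ge2$. We prove that all linear isometries of $\cA$ into the $p\times q$ matrices have the form $X\mapsto U(X\oplus\psi(X))V$, with $U,V$ unitary and $\psi$ contractive, if and only if $\min(p,q)\le 2n-2$ or $p=q=2n-1$. When $\min(p,q)\le2n-2$, the same form is obtained, up to a transpose, on every subspace of $M_n$ containing $\cA$. We classify the unital linear isometries $\cA\to M_m$ for every $m$. Each extends to a completely positive isometry of $M_n$, and all of them are complete isometries if and only if $m\le3n-2$ or $n=2$. We also find the exact ranges for $k$-isometries. The results hold for the model algebra of any finite Blaschke product of degree $n$.
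\end{abstract}

\maketitle

\section{Introduction}

Let $\cA\subseteq M_n$ be the algebra of upper-triangular Toeplitz matrices, and let $\cT=\cA+\cA^*$. Farenick, Mastnak, and Popov \cite[Theorem 5.1]{FMP} proved that a linear isometry $\cA\to M_n$ must be given by $A\mapsto UAV$ with $U$ and $V$ unitary, and deduced the same for $\cT$. Another proof for unital isometries of $\cT$ was later found by Farenick \cite[Proposition 5.2]{F}. For a larger codomain, the description in \cite[Section 6]{FMP} requires the map to be unital, and also either to be completely isometric or to have a range whose C$^*$-envelope is $M_n$. Our purpose is to determine how far the rigidity of $\cA$ extends without these assumptions.

Let $\cL$ be a subspace of $M_n$, and let $M_{p,q}$ be the space of complex $p\times q$ matrices. We call $\varphi:\cL\to M_{p,q}$ \emph{standard} if it is one of the maps
\begin{equation}\label{eq:standard}
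X\mapsto U\big(X\oplus\psi(X)\big)V,\qquad X\mapsto U\big(X^t\oplus\psi(X)\big)V,
\end{equation}
where $U,V$ are unitary and $\psi:\cL\to M_{p-n,q-n}$ is a linear contraction. The second block may have no rows or no columns. For $\cL\subseteq\cT$ the two forms describe the same maps.

The closest earlier results for large codomains concern the full matrix algebra. Cheung, Li, and Poon \cite{CLP} showed that linear isometries $M_n\to M_m$ are standard for $m\le2n-1$ and need not be standard for $m\ge2n$; see also \cite{LPS} for rectangular matrices. Mori \cite{M} recently disproved the general form proposed in \cite{CLP}, and no description for arbitrary $m$ is known. The positive results do not apply to $\cA$, which has dimension $n$ and whose isometries are not given on all of $M_n$.

Our main results are Theorems~\ref{structure}, \ref{unital}, and~\ref{ranges}. The first says that if $\cL$ is \emph{any} subspace with $\cA\subseteq\cL\subseteq M_n$ and $\min(p,q)\le2n-2$, then every linear isometry $\cL\to M_{p,q}$ is standard. For no such $\cL$ can $2n-2$ be increased. The second classifies the unital linear isometries $\cA\to M_m$ for all $m$. The third implies that all linear isometries $\cA\to M_{p,q}$ are standard exactly when
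\[
\min(p,q)\le2n-2\quad\text{or}\quad p=q=2n-1,
\]
and that all unital linear isometries $\cA\to M_m$ are standard exactly when
\[
m\le3n-2\quad\text{or}\quad n=2.
\]
It also gives the exact ranges for $k$-isometries, for every $k$. We do not classify the non-unital isometries outside these ranges, but Theorem~\ref{no-core} shows that the natural analogue of the unital classification is false for every $n\ge2$.

Several ingredients come from earlier work. The passage to a unital corner and the examples obtained by deleting a few dimensions go back to \cite{CLP}. The link between positive maps on $\cT$ and Fej\'er--Riesz factorization is developed in \cite{CvS,F,FM,DJ}. The case $j=1$ of the notion of a $j$-rich subspace in Section~\ref{rich-section}, and the use of symmetric tensors, occur in Mori's examples \cite[Section 2]{M}. The principal new steps are the necessity of richness, the sharp dimension bound for rich subspaces, and the passage from $\cA$ to an arbitrary larger domain.

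We work in the following more general setting. Fix $n\ge2$ and a Blaschke product $\theta$ of degree $n$ with zeros $a_1,\dots,a_n$, and put $d(z)=\prod_i(1-\bar a_iz)$. The model space $H^2\ominus\theta H^2$ consists of the functions $u/d$ with $u$ a polynomial of degree less than $n$. Accordingly, we identify $\bbC^n$ with the space of these polynomials, regarded as a subspace of $L^2(\mu)$, where $\mu$ is $|d|^{-2}$ times normalized Lebesgue measure on the unit circle $\bbT$. Let $T_f$ be the compression to this space of multiplication by $f$. From now on,
\[
\cA=\{T_f: f\in H^\infty\},\qquad \cT=\cA+\cA^*.
\]
The algebra $\cA$ is isomorphic to $H^\infty/\theta H^\infty$ \cite{S}, so it has dimension $n$. The choice $\theta=z^n$, with the basis $z^{n-1},\dots,z,1$, gives the upper-triangular Toeplitz matrices. Isometric algebra isomorphisms between model algebras are studied in \cite[Section 5]{GRW}.

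For $\zeta\in\bbT$, define $E_\zeta\ge0$ by $\langle E_\zeta u,v\rangle=u(\zeta)\overline{v(\zeta)}$. Since $T_f=\int f(\zeta)E_\zeta\,d\mu(\zeta)$, a linear functional annihilates $\cT$ if and only if it annihilates every $E_\zeta$. Thus the $E_\zeta$ span $\cT$. The formula $(Ju)(\zeta)=\zeta^{n-1}\overline{u(\zeta)}$ defines an antiunitary involution of $\bbC^n$. We take coordinates in an orthonormal basis fixed by $J$, so that $J$ is entrywise conjugation and $X^t=JX^*J$. This choice does not affect which maps are standard. Because $JE_\zeta J=E_\zeta$, we have $T^t=T$ for all $T\in\cT$.

All matrix norms are operator norms. A linear map $\varphi$ on $\cL$ is a \emph{$k$-isometry} if its entrywise amplification $\varphi^{(k)}$ is isometric on $M_k(\cL)$. A nonzero vector $u$ is \emph{norming} for $X$ if $\|Xu\|=\|X\|\|u\|$. Finally, we recall the first-order perturbation formula \cite[Chapter II]{K}: if $Z,Y$ are hermitian and $Y_N$ is the compression of $Y$ to the eigenspace $N$ of the largest eigenvalue of $Z$, then
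\begin{equation}\label{eq:derivative}
\lmax(Z+tY)=\lmax(Z)+t\lmax(Y_N)+o(t)\qquad(t\downarrow0).
\end{equation}

\section{Norming Vectors}

In this section we show that $\cA$ has enough norming vectors to control the off-diagonal blocks of a contraction. For $\zeta\in\bbC^j$, write $g_\zeta(z)=\prod_{i=1}^j(z-\zeta_i)$.

\begin{lemma}\label{density}
\textup{(a)} A polynomial on $\bbC^n\times\bbC^n$ that vanishes at $(u,Ju)$ for all $u$ in a nonempty open set is zero.

\textup{(b)} Let $F$ be a homogeneous polynomial function on the space of polynomials of degree at most $j$. If $F(g_\zeta)=0$ for all $\zeta$ in a nonempty open subset of $\bbT^j$, then $F=0$.
\end{lemma}
\begin{proof}
In (a), substituting $(x+iy,x-iy)$ gives a polynomial in $(x,y)$ that vanishes on an open subset of $\mathbb R^{2n}$. In (b), the polynomial $\zeta\mapsto F(g_\zeta)$ vanishes on a product of infinite sets, hence on $\bbC^j$. So $F$ vanishes on the scalar multiples of monic polynomials of degree $j$, which are dense.
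\end{proof}

Let $\Omega\subseteq\bbC^n$ be the nonempty open set of polynomials with no zeros in the closed unit disc. For $u\in\bbC^n$, define $R_u:\cA\to\bbC^n$ by $R_uA=Au$. After fixing a basis of $\cA$, we may regard $R_u$ as a square matrix depending linearly on $u$. Parts (a) and (b) below are classical facts of interpolation theory; compare \cite{S}.

\begin{lemma}\label{norming}
\textup{(a)} If $u\in\Omega$, then $R_u$ is invertible, and $\cA u=\cA^*Ju=\bbC^n$.

\textup{(b)} For $u\in\Omega$, the matrix $A_u=R_u^{-1}Ju\in\cA$ has norm one, and its norming vectors are the nonzero multiples of $u$.

\textup{(c)} Let $O\subseteq\Omega$ be nonempty and open. A bilinear form $b$ on $\cA\times\bbC^n$ with $b(A_u,u)=0$ for all $u\in O$ is zero. In particular, $\{A_u:u\in O\}$ spans $\cA$.
\end{lemma}
\begin{proof}
For $v\in\bbC^n$ we have $v/u\in H^\infty$ and $T_{v/u}u=v$. Together with $A^*J=JA$, this proves (a).

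We have $A_u=T_f$, where $f=Ju/u$ has modulus one on $\bbT$. Hence $\|A_uv\|\le\|v\|$, with equality exactly when $fv$ is a polynomial of degree less than $n$. The polynomial $Ju$ has degree $n-1$ and all its zeros lie in the open disc, so it is coprime to $u$. Equality therefore means that $v=hu$ for a polynomial $h$ with $\deg(hJu)<n$, that is, for a constant $h$.

In (c), the polynomial $(u,v)\mapsto b(\adj(R_u)v,u)$ is zero by Lemma~\ref{density}(a). Thus $b(\cdot,u)=0$ for every $u\in\Omega$, and $b=0$. For the last assertion, take $b(A,u)=\ell(A)u(0)$, where $\ell$ annihilates the given matrices.
\end{proof}

\begin{proposition}\label{splitting}
Let $\cA\subseteq\cL\subseteq M_n$. If a linear contraction $\varphi:\cL\to M_{p,q}$ has the block form
\[
\varphi(X)=\begin{bmatrix}X&\beta(X)\\ \gamma(X)&\psi(X)\end{bmatrix},
\]
then $\beta=0$ and $\gamma=0$.
\end{proposition}
\begin{proof}
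Contractivity gives $\gamma(X)u=0$ whenever $u$ is norming for $X$. By Lemma~\ref{norming}(b) and (c), $\gamma$ vanishes on $\cA$. Let $X\in\cL$ and $u\in\Omega$, and choose a unit norming vector $u_t$ for $A_u+tX$. Then $\gamma(X)u_t=0$ for $t>0$. Any limit point of $u_t$ as $t\downarrow0$ is norming for $A_u$, so $\gamma(X)u=0$. Since $\Omega$ spans $\bbC^n$, we get $\gamma=0$. The same argument for $Y\mapsto\varphi(Y^t)^t$, defined on $\cL^t\supseteq\cA$, gives $\beta=0$.
\end{proof}

If $\varphi$ is as in \eqref{eq:standard}, then the isometry $Wu=V^*(u\oplus0)$ satisfies
\begin{equation}\label{eq:W}
\|\varphi(X)Wu\|=\|Xu\|,\quad\text{respectively}\quad\|\varphi(X)Wu\|=\|X^tu\|.
\end{equation}
We will combine this with the next lemma to recognize non-standard maps.

\begin{lemma}\label{constant}
Let $W:\bbC^n\to\bbC^n\otimes\bbC^r$ be a linear isometry such that $\|(A\otimes I)Wu\|\ge\|Au\|$ for all $A\in\cA$ and $u\in\bbC^n$. Then $Wu=u\otimes w$ for a fixed unit vector $w$.
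\end{lemma}
\begin{proof}
Write $Wu=\sum_iW_iu\otimes e_i$. For $u\in\Omega$, the vector $Wu$ is norming for $A_u\otimes I$, so it lies in $u\otimes\bbC^r$. Each $W_i$ thus has an open set of eigenvectors and must be scalar.
\end{proof}

\section{Rich Subspaces}\label{rich-section}

This section translates the isometry property into a condition on product vectors, and determines the dimension that this condition requires.

Let $\cH$ be a subspace of $\bbC^n\otimes\bbC^r$. Call $(u_1,\dots,u_j)\in(\bbC^n)^j$ \emph{admissible} if there is a single nonzero $w\in\bbC^r$ such that $u_i\otimes w\in\cH$ for all $i$. We say that $\cH$ is \emph{$j$-rich} if every $j$-tuple is admissible, and \emph{full} if it contains $\bbC^n\otimes w$ for some $w\ne0$.

Admissibility is unchanged when the entries are multiplied by nonzero scalars. It is equivalent to the vanishing of all $r\times r$ minors of the linear map $w\mapsto\big(P_{\cH^\perp}(u_i\otimes w)\big)_{i}$. Hence the admissible tuples form a closed set, defined by polynomials that are homogeneous in each $u_i$.

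For $1\le j<n$, consider the hyperplane
\begin{equation}\label{eq:Hj}
\cH_j=\Big(\sum_{i=1}^{j+1}e_i\otimes e_i\Big)^\perp\subseteq\bbC^n\otimes\bbC^{j+1}.
\end{equation}
It is $j$-rich, because a $j$-tuple imposes only $j$ linear conditions on $w$. It is not full, because $e_i\otimes w\in\cH_j$ forces $w_i=0$. No smaller example exists, whatever the value of $r$.

\begin{theorem}\label{dimension}
If $\cH\subseteq\bbC^n\otimes\bbC^r$ is $j$-rich and not full, then $j<n$ and $\dim\cH\ge(j+1)n-1$.
\end{theorem}
\begin{proof}
A basis of $\bbC^n$ is not admissible, so $j<n$. We use the fibre dimension theorem \cite[Chapter I, \S6]{Sh}: every nonempty fibre of a dominant morphism $Y\to Z$ of irreducible varieties has dimension at least $\dim Y-\dim Z$. Closures in this proof are Zariski closures.

The algebraic set
\[
\{(u_1,\dots,u_j,[w])\in(\bbC^n)^j\times\bbP^{r-1}: u_i\otimes w\in\cH\text{ for all }i\}
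\]
projects onto $(\bbC^n)^j$. Choose an irreducible component $Y$ that dominates $(\bbC^n)^j$, and let $Z$ be the closure of its image in $\bbP^{r-1}$. Since $\cH$ is not full, the fibres of $Y\to Z$ have dimension at most $j(n-1)$. As $\dim Y\ge jn$, we obtain $\dim Z\ge j$. We may therefore number the coordinates $w_0,\dots,w_{r-1}$ so that $w_0$ is not identically zero on $Z$ and $w_1/w_0,\dots,w_j/w_0$ are algebraically independent on $Z$.

Put $\pi w=(w_0,\dots,w_j)$ and $\cH'=(I\otimes\pi)\cH$. Let $Y'\subseteq(\bbC^n)^j\times\bbP^j$ be the closure of the image of $Y\cap\{w_0\ne0\}$ under the map induced by $\pi$. Then $Y'$ is irreducible and dominates both $(\bbC^n)^j$ and $\bbP^j$. Let $\cN$ be the space of bilinear forms on $\bbC^n\times\bbC^{j+1}$ that annihilate $\cH'$. Each $b\in\cN$ satisfies $b(u_i,w)=0$ on $Y'$ for all $i$. Since
\[
\dim\cH\ge\dim\cH'=(j+1)n-\dim\cN,
\]
it suffices to prove that $\dim\cN\le1$.

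No element of $\cN$ has rank one. Indeed, if $b(u,w)=\ell(u)\ell'(w)$, then irreducibility forces $\ell(u_1)$ or $\ell'(w)$ to vanish identically on $Y'$, and dominance gives $\ell=0$ or $\ell'=0$.

Next, for a dense set of $[w]\in\bbP^j$, the fibre of $Y'$ over $[w]$ has dimension at least $j(n-1)$. For these $w$, the common kernel of the functionals $b(\cdot,w)$, $b\in\cN$, has dimension at least $n-1$, so any two of these functionals are linearly dependent. Take $b,b'\in\cN$ with $b\ne0$, and consider the linear forms $f_i=b(e_i,\cdot)$ and $f_i'=b'(e_i,\cdot)$. We have shown that $f_if_l'=f_lf_i'$ on a dense set, hence identically. Since $b$ has rank at least two, we may assume that $f_1$ and $f_2$ are linearly independent. The identity $f_1f_2'=f_2f_1'$ then gives $f_1'=cf_1$ for a scalar $c$, and $f_1f_l'=f_lf_1'$ gives $f_l'=cf_l$ for all $l$. Thus $b'=cb$.
\end{proof}

To a nonzero subspace $\cH$ we associate the unital completely positive map
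\[
\Phi_\cH(X)=P_\cH(X\otimes I_r)|_\cH,\qquad X\in M_n.
\]
If $\cH$ contains $\bbC^n\otimes w$ with $w\neq0$, then this subspace reduces every $X\otimes I_r$. In that case $\Phi_\cH$ is unitarily similar to $X\mapsto X\oplus\Psi(X)$, where $\Psi$ is unital and completely positive, or absent.

\begin{proposition}\label{detection}
Let $k\ge1$.

\textup{(a)} If $\Phi_\cH^{(k)}$ preserves the largest eigenvalue of every hermitian element of $M_k(\cT)$, then $\cH$ is $k$-rich.

\textup{(b)} If $\Phi_\cH$ is a $k$-isometry on $\cA$, then $\cH$ is $2k$-rich.

\textup{(c)} If $\cH$ is $2k$-rich, then $\Phi_\cH$ is a $k$-isometry on $M_n$.
\end{proposition}
\begin{proof}
(a) Choose distinct $\zeta_1,\dots,\zeta_{n-1}\in\bbT$, and put $g=g_\zeta$ and $T=I-\sum_iE_{\zeta_i}$. The largest eigenvalue of $T$ is $1$, with eigenspace $\bbC g$. Also $\cT g=\bbC^n$, since $v\perp\cT g$ implies that $g\bar v=0$ on $\bbT$.

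Fix $v_2,\dots,v_k\in\bbC^n$ and choose $B_i\in\cT$ with $B_ig=v_i$. Let $T(t)\in M_k(\cT)$ have $(1,1)$ entry $T$, have $(i,1)$ and $(1,i)$ entries $tB_i$ and $tB_i^*$ for $i\ge2$, and be zero elsewhere. For small $t>0$, its largest eigenvalue $\lambda$ is positive and simple. We can choose corresponding eigenvectors $x=(x_1,\dots,x_k)$ with $x_1\to g$ as $t\downarrow0$. Note that $\lambda x_i=tB_ix_1$ for $i\ge2$.

By hypothesis, $\cH^k$ contains an eigenvector of $T(t)\otimes I_r$ for $\lambda$, and this vector has the form $x\otimes w$. Hence $(x_1,B_2x_1,\dots,B_kx_1)$ is admissible. Letting $t\downarrow0$, we see that $(g,v_2,\dots,v_k)$ is admissible. Lemma~\ref{density}(b) allows us to replace $g$ by an arbitrary vector.

(b) Fix $u\in\Omega$ and vectors $v_i,v_i'\in\bbC^n$ for $2\le i\le k$. By Lemma~\ref{norming}(a), there are $B_i,C_i\in\cA$ with $B_iu=v_i$ and $C_i^*Ju=v_i'$. Let $A(t)\in M_k(\cA)$ have $(1,1)$ entry $A_u$, have $(i,1)$ and $(1,i)$ entries $tB_i$ and $tC_i$, and be zero elsewhere. For small $t>0$, its largest singular value $s$ is simple. Choose $x,y$ with $A(t)x=sy$ and $A(t)^*y=sx$ so that $x_1\to u$ and $y_1\to Ju$. Then
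\[
sy_i=tB_ix_1,\qquad sx_i=tC_i^*y_1\qquad(i\ge2).
\]
The compression of $A(t)\otimes I_r$ to $\cH^k$ has norm $s$, so there is $w\ne0$ such that both $x\otimes w$ and $y\otimes w$ lie in $\cH^k$. Rescaling the entries and passing to the limit shows that
$(u,Ju,v_2,\dots,v_k,v_2',\dots,v_k')$
is admissible. By Lemma~\ref{density}(a), the first two entries may be replaced by an arbitrary pair.

(c) Let $x$ be norming for $X\in M_k(M_n)$. There is $w\ne0$ such that $x\otimes w$ and $Xx\otimes w$ lie in $\cH^k$. Then $\Phi_\cH^{(k)}(X)(x\otimes w)=Xx\otimes w$, so the compression has norm $\|X\|$.
\end{proof}

\section{The Structure of Linear Isometries}

We now attach a rich subspace to an arbitrary isometry and deduce the first main theorem.

Let $\cA\subseteq\cL\subseteq M_n$, and let $\varphi:\cL\to M_{p,q}$ be a linear isometry. Denote by $m$ the multiplicity of $1$ as a singular value of $\varphi(I)$. After multiplying by unitaries on both sides, we may assume that $\varphi(I)=I_m\oplus D$ with $\|D\|<1$. Let $\varphi_0(X)$ be the upper-left $m\times m$ corner of $\varphi(X)$. The first assertion below adapts \cite[Theorem 2.1]{CLP}; for the factorization argument, compare \cite[Section 3]{DJ}.

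\begin{lemma}\label{corner}
If $\varphi$ is a $k$-isometry, then $\varphi_0$ extends to a unital, adjoint-preserving linear map $\Phi:\cL+\cL^*\to M_m$ that preserves the largest eigenvalue of hermitian matrices. Moreover, $\Phi|_\cT$ is unitarily similar to $\Phi_\cH|_\cT$ for some $k$-rich subspace $\cH\subseteq\bbC^n\otimes\bbC^m$ of dimension $m$.
\end{lemma}
\begin{proof}
Let $l\le k$ and $X\in M_l(\cL)$. Applying \eqref{eq:derivative} to both sides of $\|\varphi^{(l)}(I+tX)\|^2=\|I+tX\|^2$, we obtain
\[
\lmax\big(\re\varphi_0^{(l)}(X)\big)=\lmax(\re X).
\]
The case $l=1$, used for $X$ and $-X$, shows that $\re X\mapsto\re\varphi_0(X)$ is well defined. Its complexification $\Phi$ extends $\varphi_0$. Every hermitian element of $M_l(\cL+\cL^*)$ is the real part of an element of $M_l(\cL)$, so $\Phi^{(l)}$ preserves largest eigenvalues for $l\le k$. In particular, $\Phi$ is positive.

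Thus $\zeta\mapsto\Phi(E_\zeta)$ is a positive semidefinite $M_m$-valued trigonometric polynomial of degree less than $n$. By the matrix Fej\'er--Riesz theorem \cite{R}, it equals $Q(\zeta)^*Q(\zeta)$ for an $M_m$-valued polynomial $Q$ of degree less than $n$. Regard $\bbC^n\otimes\bbC^m$ as a space of $\bbC^m$-valued polynomials, and put $Vx=Q(\cdot)x$. The identity $\Phi(T)=V^*(T\otimes I)V$ holds for $T=E_\zeta$, hence for all $T\in\cT$. Taking $T=I$ shows that $V$ is an isometry. Its range $\cH$ is $k$-rich by Proposition~\ref{detection}(a).
\end{proof}

To pass beyond $\cT$, we use the planes $N_\zeta=\spn\{g_\zeta,zg_\zeta\}$, where $\zeta\in\bbT^{n-2}$. For $n=2$, the set $\bbT^0$ is a point and $g_\zeta=1$.

\begin{lemma}\label{planes}
If the compression of $Y\in M_n$ to $N_\zeta$ is zero for all $\zeta$ in a nonempty open subset of $\bbT^{n-2}$, then $Y=0$.
\end{lemma}
\begin{proof}
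With $c=\prod_i(-\bar\zeta_i)$, we have
\begin{equation}\label{eq:swap}
Jg_\zeta=czg_\zeta,\qquad J(zg_\zeta)=cg_\zeta.
\end{equation}
So the bilinear form $[u,v]=\langle Yu,Jv\rangle$ vanishes on $N_\zeta\times N_\zeta$ for the given $\zeta$. By Lemma~\ref{density}(b), it vanishes on $\spn\{g,zg\}$ for every $g$ of degree at most $n-2$. Each $u\in\bbC^n$ can be factored as $(a+bz)g$ with such a $g$. Hence $[u,u]=0$, and the form is skew-symmetric. Polarizing $[g,zg]=0$ now gives
\[
[z^i,z^{j+1}]=-[z^j,z^{i+1}]=[z^{i+1},z^j]\qquad(0\le i,j\le n-2).
\]
Thus $[z^i,z^j]$ depends only on $i+j$. The form is therefore also symmetric, so it is zero.
\end{proof}

\begin{theorem}\label{structure}
Let $\cL$ be a subspace with $\cA\subseteq\cL\subseteq M_n$, and let $\varphi:\cL\to M_{p,q}$ be a linear isometry. If $\min(p,q)\le2n-2$, or more generally if the singular value $1$ of $\varphi(I)$ has multiplicity at most $2n-2$, then $\varphi$ is standard.
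\end{theorem}
\begin{proof}
Take $\Phi$ and $\cH$ from Lemma~\ref{corner} with $k=1$. Since $\dim\cH=m\le2n-2$, Theorem~\ref{dimension} shows that $\cH$ is full. After a further multiplication of $\varphi$ by unitaries, we have
\[
\Phi(T)=T\oplus\Psi(T)\qquad(T\in\cT),
\]
where $\Psi$ is unital and positive and has size $m-n\le n-2$. For $X\in\cL+\cL^*$, let $\alpha(X)$ be the upper-left $n\times n$ corner of $\Phi(X)$. We will prove that $\alpha$ is the identity or the transpose.

The $E_\eta$, $\eta\in\bbT$, span $\cT$, so the kernels of the positive matrices $\Psi(E_\eta)$ have zero intersection. At most $n-2$ of these kernels already have zero intersection. Consequently, the open set
\[
O=\Big\{\zeta\in\bbT^{n-2}:\text{the $\zeta_i$ are distinct and }\sum_i\Psi(E_{\zeta_i})\text{ is invertible}\Big\}
\]
is nonempty. The last condition is vacuous when $m=n$.

Fix $\zeta\in O$, and put $T=\sum_iE_{\zeta_i}$ and $g=g_\zeta$. Then $\ker T=N_\zeta$ and $\ker\Phi(T)=N_\zeta\oplus0$. Let $X\in\cL+\cL^*$ be hermitian. Apply \eqref{eq:derivative} to $-T\pm tX$ and to its image under $\Phi$. It follows that the compressions of $X$ and $\alpha(X)$ to the plane $N_\zeta$ have the same two eigenvalues. Hence $\det G(X)=\det G(\alpha(X))$, where
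\[
G(Y)=\begin{bmatrix}\langle Yg,g\rangle&\langle Y(zg),g\rangle\\ \langle Yg,zg\rangle&\langle Y(zg),zg\rangle\end{bmatrix}.
\]
The real span of the matrices $G(E_\eta)=|g(\eta)|^2\left[\begin{smallmatrix}1&\eta\\ \bar\eta&1\end{smallmatrix}\right]$ consists of all hermitian $2\times2$ matrices $M$ with equal diagonal entries. Since $\alpha$ fixes $\cT$, adding hermitian elements of $\cT$ to $X$ yields
\[
\det\big(G(X)+M\big)=\det\big(G(\alpha(X))+M\big)
\]
for all such $M$. Comparing the constant and linear terms in $M$, we find that $G(X)$ and $G(\alpha(X))$ have the same determinant, trace, and off-diagonal entries. So they are equal, or they differ by an interchange of the diagonal entries. By \eqref{eq:swap} and the identity $\langle X^tu,v\rangle=\langle XJv,Ju\rangle$, this interchange turns $G(X)$ into $G(X^t)$.

For fixed $X$, the set $O$ is thus covered by two relatively closed sets: one on which $\alpha(X)-X$ compresses to zero on $N_\zeta$, and one on which $\alpha(X)-X^t$ does. One of them has nonempty interior. By Lemma~\ref{planes}, $\alpha(X)=X$ or $\alpha(X)=X^t$. A real vector space is not a union of two proper subspaces, so the same alternative holds for all hermitian $X$, and then on all of $\cL+\cL^*$.

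Proposition~\ref{splitting}, applied to $\varphi$ or to $Y\mapsto\varphi(Y^t)$, completes the proof.
\end{proof}

The case $p=q=n$ contains both \cite[Theorem 5.1]{FMP} and Schur's description of the isometries of $M_n$ \cite{Sch}.

\begin{corollary}
If $\cA\subseteq\cL\subseteq M_n$, then each linear isometry $\cL\to M_n$ is $X\mapsto UXV$ or $X\mapsto UX^tV$ for some unitaries $U$ and $V$.
\end{corollary}

Taking $k=1$ in the next statement shows that the bound $2n-2$ is optimal for every $\cL$. In that case the map used is an instance of the construction in \cite[Proposition 4.1]{CLP}.

\begin{proposition}\label{sharp}
If $k<n$, $\min(p,q)\ge(k+1)n-1$, and $\max(p,q)\ge(k+1)n$, then there is a $k$-isometry $M_n\to M_{p,q}$ whose restriction to $\cA$ is not standard.
\end{proposition}
\begin{proof}
Replacing a map $\varphi$ by $X\mapsto\varphi(X^t)^t$ preserves the properties in question, so we may assume that $p\ge q$. With $\cH_k$ as in \eqref{eq:Hj}, let $\varphi(X)$ be the operator
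\[
(X\otimes I_{k+1})|_{\cH_k}:\cH_k\to\bbC^n\otimes\bbC^{k+1},
\]
padded with zero rows and columns. If $x$ is norming for $X\in M_k(M_n)$, then $k$-richness provides a nonzero vector $x\otimes w\in(\cH_k)^k$. Hence $\varphi$ is a $k$-isometry.

Suppose that $\varphi|_\cA$ is standard, and take $W$ as in \eqref{eq:W}. The case $X=I$ shows that the range of $W$ lies in $\cH_k$. Lemma~\ref{constant} then implies that $\cH_k$ is full, which is false.
\end{proof}

For $k=1$, only the pair $p=q=2n-1$ remains. There all isometries are standard if $\cL=M_n$, by \cite{CLP}, and if $\cL\subseteq\cT$, by Theorem~\ref{ranges} below. This fails for some intermediate spaces, so for $\theta=z^n$ and $n\ge3$ no pair $(p,q)$ can be added to Theorem~\ref{structure}. We do not determine all the exceptional spaces.

\begin{proposition}
Let $\theta=z^n$ with $n\ge3$, and let $\cL$ be the algebra of upper-triangular matrices with constant diagonal. There is a unital linear isometry $\cL\to M_{2n-1}$ that is not standard.
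\end{proposition}
\begin{proof}
In the basis $z^{n-1},\dots,1$, our transpose $X^t=JX^*J$ is reflection in the antidiagonal. If $X\in\cL$ has diagonal entries $\lambda$, then $(Xu)(0)=(X^tu)(0)=\lambda u(0)$. So the hyperplane $\cH=\{u\oplus v:u(0)=v(0)\}$ is invariant under $X\oplus X^t$. Let $\varphi(X)$ be the restriction. The largest singular value of $X\oplus X^t$ has multiplicity at least two, so $\cH$ contains a norming vector, and $\varphi$ is an isometry.

If $\varphi$ were standard, then by Lemma~\ref{constant} the isometry $W:\bbC^n\to\cH$ in \eqref{eq:W} would be $Wu=c(u\oplus u)$ with $|c|^2=1/2$. Let $X$ be the $(1,2)$ matrix unit and $u$ the second basis vector. Then $\|Xu\|=1$ and $X^tu=0$, while $\|\varphi(X)Wu\|^2=1/2$. This contradicts both forms of \eqref{eq:W}.
\end{proof}

\section{Unital Isometries and the Exact Ranges}

In this section $\cL$ is any subspace with $\cA\subseteq\cL\subseteq\cT$. We begin with the classification of unital isometries, which needs no restriction on the codomain.

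\begin{theorem}\label{unital}
Let $k,m\ge1$. For a unital linear map $\varphi:\cL\to M_m$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is a $k$-isometry;
\item $\varphi$ is unitarily similar to $\Phi_\cH|_\cL$ for a $2k$-rich subspace $\cH\subseteq\bbC^n\otimes\bbC^m$ of dimension $m$;
\item $\varphi$ extends to a completely positive $k$-isometry $M_n\to M_m$.
\end{enumerate}
Moreover, for any nonzero $\cH\subseteq\bbC^n\otimes\bbC^r$, the map $\Phi_\cH|_\cL$ is standard if and only if it is completely isometric, and this happens if and only if $\cH$ is full.
\end{theorem}
\begin{proof}
Assume (1). Since $\varphi=\varphi_0$ and $\cL\subseteq\cT$, Lemma~\ref{corner} represents $\varphi$ as $\Phi_\cH|_\cL$. Proposition~\ref{detection}(b) gives (2). Proposition~\ref{detection}(c) shows that (2) implies (3), and (3) clearly implies (1).

If $\cH$ is full, the decomposition $X\oplus\Psi(X)$ shows that $\Phi_\cH$ is standard and completely isometric. If $\Phi_\cH|_\cL$ is standard, then $\cH$ is full by \eqref{eq:W} and Lemma~\ref{constant}. If it is completely isometric, then $\cH$ is $n$-rich by Proposition~\ref{detection}(b), and hence full.
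\end{proof}

\begin{theorem}\label{ranges}
Let $k\ge1$.

\textup{(a)} Every unital $k$-isometry $\cL\to M_m$ is standard if and only if
\[
2k\ge n\quad\text{or}\quad m\le(2k+1)n-2.
\]

\textup{(b)} Every $k$-isometry $\cL\to M_{p,q}$ is standard if and only if
\[
k\ge n,\quad\text{or}\quad\min(p,q)\le(k+1)n-2,\quad\text{or}\quad p=q=(k+1)n-1.
\]
\end{theorem}
\begin{proof}
(a) Sufficiency follows from Theorem~\ref{unital} and Theorem~\ref{dimension} with $j=2k$. Conversely, let $2k<n$ and $m=(2k+1)n-1+s$ with $s\ge0$. The subspace
\[
\cH=\cH_{2k}\oplus(e_1\otimes\bbC^s)\subseteq\bbC^n\otimes(\bbC^{2k+1}\oplus\bbC^s)
\]
has dimension $m$ and is $2k$-rich. It is not full, because neither summand is full. By Proposition~\ref{detection}(c) and Theorem~\ref{unital}, $\Phi_\cH|_\cL$ is a non-standard unital $k$-isometry.

(b) Necessity is Proposition~\ref{sharp}. For sufficiency, suppose that $\varphi$ is a non-standard $k$-isometry, and take $m$ and $\cH$ from Lemma~\ref{corner}. If $\cH$ were full, then after multiplication by unitaries the upper-left corner of $\varphi(X)$ would be $X$ for all $X\in\cL$, and Proposition~\ref{splitting} would make $\varphi$ standard. Hence Theorem~\ref{dimension} gives
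\[
k<n\quad\text{and}\quad\min(p,q)\ge m\ge(k+1)n-1.
\]
If $p=q=(k+1)n-1$, then $m=p=q$, so the normalized map $\varphi$ is unital. Since $(k+1)n-1\le(2k+1)n-2$, this contradicts (a). Thus none of the three conditions holds.
\end{proof}

In particular, we can say exactly when the additional hypotheses in \cite[Theorems 6.1 and 6.2]{FMP} may be omitted.

\begin{corollary}
If $m\le3n-2$ or $n=2$, then every unital linear isometry $\cA\to M_m$ is completely isometric and has the form $A\mapsto U(A\oplus\Psi(A))U^*$, where $U$ is unitary and $\Psi$ is a unital completely positive map on $M_n$, or absent. For all other $m$ and $n$, there is a unital linear isometry that is neither standard nor completely isometric.
\end{corollary}

\section{Non-unital Isometries into Large Matrix Spaces}

By a \emph{compression} of $\varphi$ we mean a map $A\mapsto P\varphi(A)Q$, where $P$ and $Q$ are contractive matrices. Every isometry of $\cA$ encountered so far has a compression that is both isometric and completely contractive. This includes the standard maps, all unital isometries, and the restrictions of the maps in \cite[Proposition 4.1]{CLP}. It would be natural to expect that Theorem~\ref{unital} extends to all isometries in this weak form. We conclude by showing that it does not.

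\begin{theorem}\label{no-core}
For every $n\ge2$ there are $p,q$ and a linear isometry $\varphi:\cA\to M_{p,q}$ such that no isometric compression of $\varphi$ is completely contractive.
\end{theorem}
\begin{proof}
Let $F\subseteq(\bbC^n)^{\otimes n}$ be the space of symmetric tensors, which is spanned by the vectors $u^{\otimes n}$. Put $\cG=(\bbC^n)^{\otimes n}\otimes\bbC^2$ and $\cH=F\otimes\bbC^2$. Write $\tilde A$ for the action of $A$ on the first tensor factor of $\cG$.

Since $\det R_u$ and $\adj R_u$ are homogeneous in $u$ of degrees $n$ and $n-1$, there are linear maps $f:F\to\bbC$ and $\Lambda_0:(\bbC^n)^{\otimes n}\to\cA$ with
\[
f(u^{\otimes n})=\det R_u,\qquad\Lambda_0(v\otimes u^{\otimes(n-1)})=\adj(R_u)v.
\]
Fix a linear surjection $a:\cA\to\bbC^2$. Define $\rho=f\otimes I_2:\cH\to\bbC^2$ and $\Lambda=(a\Lambda_0)\otimes I_2:\cG\to\bbC^2\otimes\bbC^2$. The identity $\adj(R_u)(Au)=(\det R_u)A$ gives
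\[
\Lambda\tilde Ax=a(A)\otimes\rho x\qquad(A\in\cA,\ x\in\cH).
\]
Let $\Sigma$ be the self-adjoint unitary that interchanges the factors of $\bbC^2\otimes\bbC^2$. Choose $\varepsilon>0$ with $\varepsilon\|\Lambda\|^2<1$, and set
\[
\varphi(A)=(I-\varepsilon\Lambda^*\Sigma\Lambda)^{1/2}\tilde A|_\cH:\cH\to\cG.
\]
For $A,A'\in\cA$ and $x,x'\in\cH$, we then have
\begin{equation}\label{eq:gram}
\langle\varphi(A)x,\varphi(A')x'\rangle
=\langle\tilde Ax,\tilde A'x'\rangle-\varepsilon\langle\rho x,a(A')\rangle\langle a(A),\rho x'\rangle.
\end{equation}
In particular,
\begin{equation}\label{eq:norm}
\|\varphi(A)x\|^2=\|\tilde Ax\|^2-\varepsilon|\langle\rho x,a(A)\rangle|^2,
\end{equation}
so $\varphi$ is contractive. Taking $x=u^{\otimes n}\otimes c$, with $u$ norming for $A$ and $0\ne c\perp a(A)$, shows that $\varphi$ is an isometry.

Suppose that $\chi=P\varphi(\cdot)Q$ is isometric and completely contractive. By the extension and representation theorems for completely contractive maps \cite[Theorems 8.2 and 8.4]{P}, there are contractions $V_1,V_2$ such that $\chi(A)=V_1^*(A\otimes I)V_2$. Given a unit vector $u\in\Omega$, choose a unit norming vector $\xi$ for $\chi(A_u)$, and put $x=Q\xi$ and $y=\varphi(A_u)x$. Then $x$, $y$, and $Py$ are unit vectors. By \eqref{eq:norm}, Lemma~\ref{norming}(b), and the symmetry of the tensors in $F$, we have $x=u^{\otimes n}\otimes c$ for a unit vector $c$. Since $\det R_u\ne0$, equation \eqref{eq:norm} also gives $c\perp a(A_u)$. The second description of $\chi$ shows that
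\[
V_2\xi=u\otimes w,\qquad Py=V_1^*(Ju\otimes w)
\]
for some unit vector $w$.

Apply Lemma~\ref{norming}(c) to a small ball in $\Omega$, and note that $A_u$ is unchanged by positive rescaling of $u$. We obtain unit vectors $u,u'\in\Omega$ such that $\langle u,u'\rangle\ne0$ and $a(A_u),a(A_{u'})$ are linearly independent. Use primes for the vectors associated with $u'$. A contraction preserves the inner product of any two vectors whose norms it preserves. Therefore
\[
\langle x,x'\rangle=\langle u,u'\rangle\langle w,w'\rangle,\qquad
\langle y,y'\rangle=\langle Ju,Ju'\rangle\langle w,w'\rangle.
\]
The first equality gives $\langle w,w'\rangle=\langle u,u'\rangle^{n-1}\langle c,c'\rangle$, and the second then becomes $\langle y,y'\rangle=\langle\tilde A_ux,\tilde A_{u'}x'\rangle$. Comparison with \eqref{eq:gram} yields
\[
\langle c,a(A_{u'})\rangle\langle a(A_u),c'\rangle=0.
\]
Thus $c$ or $c'$ is orthogonal to the basis $a(A_u),a(A_{u'})$ of $\bbC^2$. This is impossible for a unit vector.
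\end{proof}

\end{document}
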